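\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\xx}{\mathbf x}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

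\begin{center}
{\large\textbf{The exact uniqueness threshold for scalar Rough Parabolic Equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We study the scalar equation $dy_t=Ay_t\,dt+\sum_i f_i(y_t)\,dx^i_t$, where $x$ is a $\ga$-H\"older rough path with arbitrary $\ga\in(0,1)$ and $A$ generates any sub-Markovian semigroup, or a nonlinear analogue. No smoothing is assumed, and the initial condition is only bounded. We prove that global well-posedness holds in this class for all $f\in\Lip^\theta$ if and only if $\theta\geq\max(1/\ga,\,3-2\ga)$, the critical exponent included. Above this exponent the It\^o map is locally Lipschitz, and for $\ga\le 1/2$ a splitting scheme converges at the same rate as for ordinary rough equations.}

\section{Introduction}

By the theory of Lyons \cite{Lyons,FV}, a system $dy=f_i(y)\,dx^i$ driven by a $\ga$-H\"older rough path is well posed when $f$ has more than $1/\ga$ bounded derivatives. Davie \cite{Davie} showed, for $\ga>1/3$, that exactly $1/\ga$ derivatives still give uniqueness and that fewer do not. We determine the corresponding exponent for the scalar evolution equation
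\begin{equation}\label{eq}
y_0=\psi\quad,\quad dy_t=Ay_t\,dt+\sum_{i=1}^m f_i(y_t)\,dx^i_t\quad,\quad t\in[0,1],
\end{equation}
where $f_i:\R\to\R$ acts by composition.

Our starting point is the theorem of Deya \cite{Deya}, which followed the local results of \cite{GT,DGT}. It gives global well-posedness of \eqref{eq} in $L^p$ of a bounded domain of $\R^n$ when $\ga\in(1/3,1/2)$, $p>n$, $f$ has three bounded derivatives, and $\psi$ belongs to a fractional domain of $A$ of order $\ga'>1-\ga$. The semigroup is analytic, and its fractional domains must obey algebra and composition estimates. Section 2.6 of \cite{Deya} explains why the method stops giving global solutions below $\ga=1/4$. The semigroup approach was developed further in \cite{GHN,HN}.

A second approach removes the noise by means of the flow of $dy=f_i(y)\,dx^i$, as in Lions and Souganidis \cite{LS}. Diehl and Friz \cite{DF} treat in this way backward stochastic equations and the associated PDEs for all $\ga$, with $f\in\Lip^\theta$ and $\theta>1/\ga+2$. A direct theory in the Young case is in \cite{DZ}. The closest result to ours is that of Friz, Song, Zhang and Zhang \cite{FSZZ}, who reach $\theta>1/\ga$ for scalar backward equations in a Brownian filtration when $\ga\in(1/3,1/2)$. They also allow a Lipschitz drift, which we do not consider. Splitting schemes for rough PDEs with affine noise were shown to converge, without a rate, in \cite{FO}.

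Set
\[
\theta_*:=\max\Big(\frac1\ga,\;3-2\ga\Big)=\begin{cases}1/\ga&\text{if }\ga\le1/2,\\ 3-2\ga&\text{if }\ga\geq1/2.\end{cases}
\]
We go beyond the above results in three respects.
\begin{itemize}
\item[(i)] Global well-posedness holds for every $\ga\in(0,1)$, every bounded $\psi$ and every sub-Markovian semigroup. Analyticity, ellipticity and even linearity are not needed.
\item[(ii)] It holds for $f\in\Lip^\theta$ as soon as $\theta\geq\theta_*$, and uniqueness fails for every $\theta<\theta_*$. Thus the operator costs no regularity when $\ga\le1/2$. When $\ga>1/2$, the ordinary condition $\theta>1/\ga$ is no longer sufficient.
\item[(iii)] For $\ga\le1/2$ and $\theta>\theta_*$, a splitting version of Davie's scheme converges uniformly at the optimal order $(\lfloor1/\ga\rfloor+1)\ga-1$. In the range of \cite{Deya} this is $3\ga-1$, whereas the order proved there is below $\min(3\ga-1,\ga-1/4)$.
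\end{itemize}
We add one hypothesis to those of \cite{Deya}: the semigroup preserves order. The elliptic operators to which \cite{Deya} is applied have this property. Our estimates are in the supremum norm and not in fractional domains, our scheme is different, and we do not treat unbounded data.

The method is to enclose $y_t$ between two explicit monotone functions of $y_s$. Jensen's inequality then replaces the smoothing estimates, and Davie's middle-point argument applies again. Uniqueness is obtained by constructing concave functions $\Theta_t$, close to the identity, such that $y_t\le\Theta_t(\tilde y_t)$ for two solutions $y,\tilde y$. Exponential and concave changes of unknown are classical for equations with quadratic growth \cite{Kob}, and they are also used in \cite{DF}. Here $\Theta_t$ is built scale by scale from approximate flows in the sense of \cite{Bai}, which avoids the loss of two derivatives. At $\theta=\theta_*$ we use an Osgood argument, as Davie does. For $\ga\geq1/2$ this requires a cancellation between scales, which we obtain from an inequality for martingales. We also borrow the use of monotone schemes from \cite{BS}. Global bounds by comparison with constant data appear in \cite{DF,FSZZ,ES}.

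Section \ref{sec:int} defines solutions and states the results. Existence, uniqueness and continuity are proved in Sections \ref{sec:exi}, \ref{sec:uni} and \ref{sec:con}, and the counterexamples are in Section \ref{sec:non}. Appendix A contains the martingale inequality. Appendix B identifies our solutions with the classical ones and with those of \cite{Deya}.

For $r=k+\alpha$, with $k\geq 0$ an integer and $\alpha\in(0,1]$, we let $\norm{g}_r$ be the sum of the supremum norms of $g,\dots,g^{(k)}$ and of the $\alpha$-H\"older constant of $g^{(k)}$. The corresponding space of functions on $\R$ is $\Lip^r$, and $\norm{g}_0$ is the supremum norm. Repeated indices $i$ are summed.

\section{Interpretation of the equation}\label{sec:int}

\subsection{Assumptions}
Let $(E,\mathfrak m)$ be a measure space, and let $\cb$ be a closed subalgebra of the real space $L^\infty(E,\mathfrak m)$ containing the constants. Its norm is denoted by $\norm{\cdot}$. Note that $H(\vp)\in\cb$ for $\vp\in\cb$ and $H$ continuous. The operator $A$ only enters through its semigroup.

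\smallskip
\textbf{Assumption (A):} The maps $S_t:\cb\to\cb$ satisfy $S_0=\mathrm{Id}$, $S_{t+s}=S_tS_s$ and, for all constants $a\geq0$,
\[
\vp\le\vp'\Rightarrow S_t\vp\le S_t\vp',\qquad S_t(a\vp)=aS_t\vp,\qquad S_t(\vp+a)\le S_t\vp+a .
\]
We write $S_{ts}:=S_{t-s}$. These maps are non-expansive. If $\vp$ takes its values in an interval containing $0$, so does $S_t\vp$.

\smallskip
\textbf{Assumption (A$'$):} $\cb=L^\infty(E,\mathfrak m)$, and $S_t\vp_n\downarrow S_t\vp$ whenever $\vp_n\downarrow\vp$ in $\cb$.

\smallskip
\textbf{Assumption (X)$_\ga$:} $\ga\in(0,1)$ and $N:=\lfloor1/\ga\rfloor$. We are given numbers $\xx^w_{ts}$, for $0\le s\le t\le1$ and words $w$ of length $|w|\le N$ in the letters $1,\dots,m$, with $\xx^\emptyset=1$ and $\xx^i_{ts}=x^i_t-x^i_s$. They satisfy Chen's relation $\xx^w_{ts}=\sum_{w=ab}\xx^a_{us}\xx^b_{tu}$, the shuffle relations for the products $\xx^a_{ts}\xx^b_{ts}$ with $|a|+|b|\le N-1$, and
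\[
\norm{\xx}_\ga:=\sum_{1\le|w|\le N}\ \sup_{s<t}\frac{|\xx^w_{ts}|}{|t-s|^{|w|\ga}}<\infty .
\]

\textbf{Assumption (F)$_\theta$:} $f_1,\dots,f_m\in\Lip^\theta$, with $\theta>\theta_*-1$.

\smallskip\noindent
\textbf{Application:} Every semigroup of sub-probability kernels satisfies (A) and (A$'$). This includes $\mathrm{div}(a\nabla)-c$ with Dirichlet conditions on any open set, for bounded measurable coefficients with $a$ symmetric and uniformly elliptic and $c\geq0$ \cite{Davies}. We do not require $f(0)=0$. Degenerate diffusions and jump processes are included too. Assumption (A) also holds, on bounded uniformly continuous functions, for the viscosity semigroup of $\partial_ty=H(\nabla y,\nabla^2y)$ when $H$ is continuous, degenerate elliptic and positively homogeneous of degree one \cite{CIL}. Assumption (X)$_\ga$ covers all weakly geometric rough paths. For $\ga>1/3$ the shuffle condition is void, so it covers non-geometric ones as well.

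\subsection{Euler maps and tilted semigroups}
Set $f_\emptyset:=\id$ and $f_{iw}:=f_i\cdot(f_w)'$. Since $\theta>N-1$, we can define
\[
\ce_{ts}(r):=\sum_{|w|\le N}f_w(r)\,\xx^w_{ts},\qquad r\in\R .
\]
For a partition $\pi=\{0=t_0<t_1<\dots\}$ of $[0,1]$, with mesh $|\pi|$, our scheme is
\begin{equation}\label{scheme}
y^\pi_0:=\psi\quad,\quad y^\pi_{t_{k+1}}:=\ce_{t_{k+1}t_k}\big(S_{t_{k+1}t_k}y^\pi_{t_k}\big).
\end{equation}
For $\ep\neq0$ let $G_\ep(r):=(e^{\ep(r-\ep)}-1)/\ep$, let $G_0:=\id$, and put
\[
S^\ep_{ts}\vp:=G_\ep^{-1}\big(S_{ts}\,G_\ep(\vp)\big).
\]
This is an order-preserving semigroup. It preserves the intervals containing $\ep$, and it is Lipschitz on bounded sets, uniformly in time. If $S$ is linear and $S_t1=1$, then $S^\ep_{ts}\vp=\ep^{-1}\log S_{ts}e^{\ep\vp}$.

\subsection{Notion of solution}

\begin{definition}\label{def}
A solution of \eqref{eq} is a bounded path $y:[0,1]\to\cb$ with $y_0=\psi$ such that, for each $\ep\in(0,1)$,
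\[
\ce_{ts}(S^{-\ep}_{ts}y_s)-\ep(t-s)\ \le\ y_t\ \le\ \ce_{ts}(S^{\ep}_{ts}y_s)+\ep(t-s)
\]
for all $s<t$ with $t-s$ small enough.
\end{definition}

For $S=\mathrm{Id}$ this is Davie's condition $y_t=\ce_{ts}(y_s)+o(t-s)$. For the heat semigroup and a Lipschitz function $\vp$, one has $S_{ts}^\ep\vp-S_{ts}\vp=O(\ep(t-s))$. The tilt is what allows for irregular $y_s$. The next two statements are proved in Appendix B.

\begin{proposition}\label{classical}
Let $S$ be linear, $\theta\geq1$, and let $\xx$ be the canonical lift of a Lipschitz path. A bounded mild solution, that is, a bounded path with $y_t=S_{ts}y_s+\int_s^tS_{tu}f_i(y_u)\,dx^i_u$ for all $s<t$, is a solution in the sense of Definition \ref{def}. The integral may be taken pointwise or in some $L^p$.
\end{proposition}

\begin{proposition}\label{deya}
Let $\mathfrak m$ be finite and $S$ non-expansive in $L^p$. A bounded path with $\norm{y_t-\ce_{ts}(S_{ts}y_s)}_{L^p}\le c|t-s|^\mu$ for some $\mu>1$ is a solution. In particular, for an order-preserving semigroup, the solution given by the uniqueness theorem of \cite{Deya} is a solution in the sense of Definition \ref{def}.
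\end{proposition}

\subsection{Main results}
Set
\[
\sigma:=\min(\ga,1/2)\quad,\quad\ka:=\min\{(N+1)\ga,\ \ga+\theta\sigma\}-1 .
\]
Since $\theta_*=1+(1-\ga)/\sigma$, Assumption (F)$_\theta$ gives $0<\ka\le\ga$. The constants in the following theorems depend only on $\ga,\theta,m$ and on bounds for the norms of the data. They do not depend on $S$.

\begin{theorem}\label{thm:exi}
Under (A), (A$'$), (X)$_\ga$ and (F)$_\theta$, Equation \eqref{eq} has a solution for every $\psi\in\cb$. Every solution satisfies $\sup_t\norm{y_t}\le\norm{\psi}+C$, with $C$ independent of $\psi$.
\end{theorem}

\begin{theorem}\label{thm:uni}
Under (A), (X)$_\ga$ and (F)$_\theta$ with $\theta\geq\theta_*$, Equation \eqref{eq} has exactly one solution for every $\psi\in\cb$, and $\max_{t\in\pi}\norm{y_t-y^\pi_t}\to0$ as $|\pi|\to0$. If $\theta>\theta_*$, then for $|\pi|$ small enough
\[
\max_{t\in\pi}\norm{y_t-y^\pi_t}\le C|\pi|^\ka ,
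\]
where $\ka=(N+1)\ga-1$ if $\ga\le1/2$.
\end{theorem}

\begin{theorem}\label{thm:con}
Under the assumptions of Theorem \ref{thm:uni}, the solutions $y,\tilde y$ with data $(\psi,\xx)$, $(\tilde\psi,\tilde\xx)$ in a given bounded set satisfy
\[
\sup_t\norm{(y_t-\tilde y_t)^+}\le\varpi\big(\norm{(\psi-\tilde\psi)^+}+\norm{\xx-\tilde\xx}_\ga\big).
\]
Here $\varpi$ is continuous and nondecreasing, $\varpi(0)=0$, and $\varpi(\delta)=C\delta$ if $\theta>\theta_*$.
\end{theorem}

\begin{theorem}\label{thm:non}
Let $\ga\in(0,1)$ and $\theta_*-1<\theta<\theta_*$. There are a linear Markov semigroup preserving a probability measure, a weakly geometric $\ga$-H\"older rough path, $f\in\Lip^\theta$ and a bounded $\psi$ for which \eqref{eq} has two distinct solutions. For $\ga\le1/2$ one can take $m=2$ and any linear $S$ satisfying (A) and $S_t1=1$. For $\ga>1/2$ one can take $m=1$.
\end{theorem}

Proposition \ref{classical} and Theorem \ref{thm:con} give the usual approximation statement.

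\begin{corollary}
Let $S$ be linear and $\theta\geq\theta_*$. If the lifts of Lipschitz paths $x^n$ converge to $\xx$ in $\norm{\cdot}_\ga$, then the associated bounded mild solutions converge uniformly to $y$.
\end{corollary}

\begin{remark}
The order $(N+1)\ga-1$ cannot be improved. Take $S=\mathrm{Id}$, $m=1$, $\psi=1$ and $f(r)=r$ on a large interval. Let $\pi$ be uniform with step $h$, and let $x$ be piecewise linear with increments $2h^\ga,-h^\ga,-h^\ga$ repeated periodically. Then $\norm{\xx}_\ga$ is bounded uniformly in $h$. The scheme replaces $e^z$ by its Taylor polynomial of degree $N$, so its error is of exact order $h^{(N+1)\ga-1}$.
\end{remark}

\begin{remark}
For $\ga\le1/2$ the threshold is sharp already for the periodic heat equation. For $\ga>1/2$ it is sharp in the class of Markov semigroups, and a particular operator may require less. We do not claim that the condition $\theta>\theta_*-1$ in Theorem \ref{thm:exi} is necessary.
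\end{remark}

\section{Existence of a solution}\label{sec:exi}

\subsection{Additional notation}
Since $N\le\theta_*<N+1$, we may assume that $\theta\le N+1$. This does not change $\ka$. We write $h:=t-s$, and $C$ denotes constants that may change from line to line.

Fix $\chi\in C_c^\infty(\R)$ with integral $1$ and vanishing moments of orders $1,\dots,N+1$. With $\chi_\eta:=\eta^{-1}\chi(\cdot/\eta)$, set
\[
\phi_{ts}:=(\ce_{ts}-\id)*\chi_{h^\sigma},\qquad\Phi_{ts}:=\id+\phi_{ts},\qquad\Delta_{tus}:=\Phi_{tu}\circ\Phi_{us}-\Phi_{ts},
\]
and $\phi_{ss}:=0$. A tilde refers to a second rough path $\tilde\xx$, and $\rho:=\norm{\xx-\tilde\xx}_\ga$. Finally, let
\[
T^\ep_{ts}\vp:=\Phi_{ts}(S^\ep_{ts}\vp)+\ep(t-s).
\]
For a partition $\pi$ of an interval, $T^\ep_\pi$ is the composition of these maps along $\pi$.

\subsection{Preliminary results}

\begin{lemma}\label{euler}
For $0\le r\le3$,
\begin{equation}\label{phi}
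\norm{\phi_{ts}}_r\le Ch^{\ga-(r-\theta)_+\sigma},\qquad\norm{\phi_{ts}-\tilde\phi_{ts}}_r\le C\rho\,h^{\ga-(r-\theta)_+\sigma}.
\end{equation}
Moreover,
\begin{equation}\label{def0}
\norm{\phi_{ts}}_2\le Ch^\ka,\qquad\norm{\Phi_{ts}-\ce_{ts}}_0+\norm{\Delta_{tus}}_0\le Ch^{1+\ka}.
\end{equation}
If $\theta\geq\theta_*$ and $\omega:=(\theta-\theta_*)\sigma$, then
\begin{equation}\label{def1}
\norm{\Delta_{tus}}_1\le Ch^{1+\omega},\qquad\norm{\Delta_{tus}-\tilde\Delta_{tus}}_0\le C\rho\,h^{1+\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\Lip^q$ with $0<q\le N+1$. Then $\norm{g*\chi_\eta}_r\le C\eta^{-(r-q)_+}$, and $\norm{g*\chi_\eta-g}_r\le C\eta^{q-r}$ for $r\in\{0,1\}$, $r\le q$. Apply this to $f_w\in\Lip^{\theta+1-|w|}$ with $\eta=h^\sigma$. As $\sigma\le\ga$, the words of length one give the worst powers. We obtain \eqref{phi}, and the bound on $\norm{\phi_{ts}}_2$ follows because $\ga-(2-\theta)_+\sigma\geq\ka$. For $d:=\Phi-\ce$ we obtain
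\[
\norm{d_{ts}}_0\le Ch^{1+\ka},\qquad\norm{d_{ts}-\tilde d_{ts}}_0\le C\rho h^{1+\ka},\qquad\norm{d_{ts}}_1\le Ch^{1+\omega}\ \text{ if }\theta\geq\theta_*.
\]
Here $1+\omega=\ga+(\theta-1)\sigma$, which is at most $\min(\theta\ga,1+\ka)$ when $\theta\geq\theta_*$.

Next let $e:=\ce_{us}-\id$ and $\alpha:=\theta+1-N\in(0,2]$. In $\ce_{tu}\circ\ce_{us}=\id+e+\sum_{b\neq\emptyset}\xx^b_{tu}f_b(\id+e)$, expand $f_b$ to the order $k=N-|b|$. By the Leibniz rule and the shuffle relations, the terms of degree at most $k$ in $\xx_{us}$ add up to $\sum_{|a|\le k}\xx^a_{us}f_{ab}$. Chen's relation then gives
\[
\Delta^\ce:=\ce_{tu}\circ\ce_{us}-\ce_{ts}=Q+\sum_{b\neq\emptyset}\xx^b_{tu}R_b(\cdot,e).
\]
Here $Q$ is a finite sum of monomials in $\xx_{tu},\xx_{us}$ of degree at least $N+1$, with coefficients in $\Lip^\alpha$. The Taylor remainder is
\[
R_b(r,z)=z^k\int_0^1\big[f_b^{(k)}(r+vz)-f_b^{(k)}(r)\big]\,n_k(dv),
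\]
where $n_k$ is a finite measure and $f_b^{(k)}\in\Lip^\alpha$. Since $\norm{e}_0\le Ch^\ga$, we get $\norm{\Delta^\ce}_0\le Ch^{(N+\min(\alpha,1))\ga}\le Ch^{1+\ka}$.

If $\theta\geq\theta_*$, then $\alpha\geq1$ and $\norm e_1\le Ch^\ga$. The Lipschitz constants of $R_b$ in $r$ and in $z$ are $O(|z|^{k+\alpha-1})$ and $O(|z|^k)$. Hence $\norm{\Delta^\ce}_1\le Ch^{\theta\ga}$ and $\norm{\Delta^\ce-\tilde\Delta^\ce}_0\le C\rho h^{(N+1)\ga}$. The remaining claims follow from these bounds and the identity
\[
\Delta_{tus}=\Delta^\ce+d_{us}\int_0^1\Phi_{tu}'(\ce_{us}+v\,d_{us})\,dv+d_{tu}\circ\ce_{us}-d_{ts}.\qedhere
\]
\end{proof}

\begin{lemma}\label{jensen}
Let $I$ be a compact interval containing $\ep'$ and the values of $\vp$, and let $H\in C^2(I)$ with $H'>0$. If
\[
H''/H'+\ep H'\le\ep'\ \text{ on }I\qquad\text{and}\qquad H(\ep')\geq\ep,
\]
then $S^\ep_{ts}H(\vp)\le H(S^{\ep'}_{ts}\vp)$. If both conditions are reversed, so is the conclusion.
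\end{lemma}

\begin{proof}
The conditions say that the increasing function $K:=G_\ep\circ H\circ G_{\ep'}^{-1}$ is concave on $G_{\ep'}(I)\ni0$ and that $K(0)\geq0$. So $K$ is the infimum of countably many functions $ar+b$ with $a,b\geq0$. For each of them and $\zeta:=G_{\ep'}(\vp)$, Assumption (A) gives $S_{ts}K(\zeta)\le aS_{ts}\zeta+b$. Hence $S_{ts}K(\zeta)\le K(S_{ts}\zeta)$, and we apply $G_\ep^{-1}$. In the reversed case, use $S_{ts}(a\zeta-b)\geq aS_{ts}\zeta-b$.
\end{proof}

Taking $H=\id$ shows that $S^\ep$ is nondecreasing in $\ep$. For $h$ small, $\Phi_{ts}$ is an increasing diffeomorphism, so $T^\ep_{ts}\vp$ is nondecreasing in both $\ep$ and $\vp$.

\begin{lemma}\label{merge}
There are $\La\geq1$ and $h_0>0$, with $\La h_0^\ka\le1/8$, such that for $|\ep|\le1/2$, $h\le h_0$ and every partition $\pi$ of $[s,t]$,
\begin{equation}\label{M}
T^{\ep-\La h^\ka}_{ts}\le T^\ep_\pi\le T^{\ep+\La h^\ka}_{ts}.
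\end{equation}
\end{lemma}

\begin{proof}
Let $s\le u\le t$ and $|\ep|\le1$. By \eqref{def0}, the function $H:=\Phi_{us}+\ep(u-s)$ satisfies the conditions of Lemma \ref{jensen} on all of $\R$ with $\ep':=\ep+C_1h^\ka$, if $C_1$ is large. So
\[
S^\ep_{tu}H(S^\ep_{us}\vp)\le H(S^{\ep'}_{tu}S^\ep_{us}\vp)\le H(S^{\ep'}_{ts}\vp).
\]
Again by \eqref{def0}, $\Phi_{tu}\circ H+\ep(t-u)\le\Phi_{ts}+\ep'h$. This proves the upper bound in
\begin{equation}\label{two}
T^{\ep-C_1h^\ka}_{ts}\le T^\ep_{tu}T^\ep_{us}\le T^{\ep+C_1h^\ka}_{ts},
\end{equation}
and the lower bound is obtained in the same way.

Choose $\La\geq2C_1/(1-2^{-\ka})$, then $h_0$ small, and argue by induction on the number of cells. Let $[u,u']$ be a cell of $\pi$ containing the midpoint of $[s,t]$. The intervals $[s,u]$ and $[u',t]$ have length at most $h/2$, so $T^\ep_\pi\le T^{\ep'}_{tu'}T^{\ep'}_{u'u}T^{\ep'}_{us}$ with $\ep'=\ep+\La(h/2)^\ka$. Two applications of \eqref{two} give the upper bound in \eqref{M}. The lower bound is symmetric.
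\end{proof}

We take $\La$ so large that also $\norm{\Phi_{ts}-\ce_{ts}}_0\le\La h^{1+\ka}$. The lemma has three consequences.

First, let $\pi,\pi'$ be partitions of the same interval, both of mesh at most $h\le h_0$. Comparing each with $\pi\cup\pi'$ gives
\begin{equation}\label{change}
T^{\ep-2\La h^\ka}_{\pi'}\le T^\ep_\pi\le T^{\ep+2\La h^\ka}_{\pi'}\qquad(|\ep|\le1/4).
\end{equation}

Second, $\norm{T^\ep_{ts}\vp}\le\norm\vp+C$ for $|\ep|\le1$. The cells of a partition of mesh at most $h_0$ can be grouped into at most $2/h_0+1$ blocks of length at most $h_0$. So, with $C$ independent of $\vp$,
\begin{equation}\label{bound}
\norm{T^\ep_\pi\vp}\le\norm\vp+C\qquad(|\ep|\le1/2,\ |\pi|\le h_0).
\end{equation}

Third, a bounded path starting from $\psi$ is a solution if and only if
\begin{equation}\label{S}
T^{-2\La h^\ka}_{ts}y_s\le y_t\le T^{2\La h^\ka}_{ts}y_s\qquad\text{whenever }0<h=t-s\le h_0 .
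\end{equation}
Indeed, by \eqref{def0}, Definition \ref{def} is unchanged if its two bounds are replaced with $T^{\pm\ep}_{ts}y_s$. So \eqref{S} is sufficient. For necessity, use these bounds with $\ep=\La h^\ka$ along a fine partition of $[s,t]$, and apply \eqref{M}.

In particular, if $\pi$ is a partition of $[0,t]$ with $|\pi|\le h_0$, then every solution, and also the scheme \eqref{scheme} along $\pi$, satisfies
\begin{equation}\label{sandwich}
T^{-\ep}_\pi\psi\le y_t,\,y_t^\pi\le T^\ep_\pi\psi\qquad\text{with }\ep=2\La|\pi|^\ka .
\end{equation}

\subsection{Construction of a solution}

\begin{proof}[Proof of Theorem \ref{thm:exi}]
The bound follows from \eqref{bound} and \eqref{sandwich}. Let $\ep_n:=2\La\sum_{k\geq n}2^{-k\ka}$, with $n$ large. Choose partitions $\pi_n$ of $[0,t]$ of mesh at most $2^{-n}$, and set $y^n_t:=T^{\ep_n}_{\pi_n}\psi$. By \eqref{change}, $y^{n+1}_t\le y^n_t$, whichever partitions are used at the two steps. So $y^n_t$ decreases to a bounded limit $y_t$ that does not depend on the partitions.

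Given $s<t$ with $h\le h_0$, choose the $\pi_n$ to contain $s$. As soon as $\ep_n\le\La h^\ka$, \eqref{M} shows that the pair $(y^n_s,y^n_t)$ satisfies \eqref{S}. Assumption (A$'$) allows us to pass to the limit.
\end{proof}

\section{Uniqueness of the solution}\label{sec:uni}

From now until the end of Section \ref{sec:con}, $\theta\geq\theta_*$ and (A$'$) is not assumed. We fix $R\geq1$, on which constants may depend, and we choose $\La,h_0$ valid for both $\xx$ and $\tilde\xx$. The goal is the following comparison estimate.

\begin{proposition}\label{comp}
There is a function $\varpi$ as in Theorem \ref{thm:con} with the following property. If $\pi$ is a partition of $[0,t]$ with $|\pi|\le h_0$, if $0\le\ep\le1/4$ and if $\norm\psi,\norm{\tilde\psi}\le R$, then
\[
T^\ep_\pi\psi\le\tilde T^{-\ep}_\pi\tilde\psi+\varpi\big(\ep+|\pi|^\ka+\rho+\norm{(\psi-\tilde\psi)^+}\big).
\]
\end{proposition}

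We first work on a short interval. For $\delta>0$ small, put $\ell:=\log(1/\delta)$, $\bar h:=(\delta/16\La)^{1/\ka}$ and
\[
\tau(\delta):=c\quad\text{if }\theta>\theta_*,\qquad\qquad\tau(\delta):=\frac{c}{\ell\log\ell}\quad\text{if }\theta=\theta_* .
\]

\begin{lemma}\label{local}
There are $c,\delta_0>0$ and $C_2\geq2$ such that the following holds for $\delta\le\delta_0$. Let $\pi$ be a partition of an interval $I$, with $|I|\le\tau(\delta)$ and $|\pi|\le\bar h$, and let $\ep,\rho\in[0,\delta/8]$. If $\norm{\tilde\vp}\le R$ and $\vp\le\tilde\vp+\delta$, then $T^\ep_\pi\vp\le\tilde T^{-\ep}_\pi\tilde\vp+C_2\delta$.
\end{lemma}

By \eqref{change}, we may replace $\ep$ with $\delta/4$ and $\pi$ with a uniform grid of $I$, of any step $h_*\le\bar h$. Let $y$ and $\tilde y$ be the paths generated on this grid by $T^{\delta/4}$ and $\tilde T^{-\delta/4}$, starting from $\vp$ and $\tilde\vp$. By \eqref{bound}, $\norm{\tilde y_t}\le R':=R+C$.

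For $a\in[0,1]$, let $\ck_a$ be the set of $\vt\in C^2(\R)$ such that
\[
2-a\le\vt\le L+a,\qquad|\vt'|\le L+a,\qquad\vt''\le a-2\ \text{ on }[-R'-1+a,\,R'+1-a].
\]
The constant $L$ is fixed so that $\ck_0$ contains some function $\vt_0$. To $\vt\in\ck_1$ we associate $\Theta:=\id+\delta\vt$ and
\[
\Theta_{ts}:=\Phi_{ts}\circ\Theta\circ\tilde\Phi_{ts}^{-1}=\id+\delta\,(\vt+g_{ts})\circ\tilde\Phi_{ts}^{-1},\qquad g_{ts}:=\delta^{-1}(\phi_{ts}\circ\Theta-\tilde\phi_{ts}).
\]
Lemma \ref{euler} gives $\norm{g_{ts}}_1\le Ch^\ka$, and so $\norm{\Theta_{ts}-\id}_1\le C\delta$. By the chain rule,
\begin{equation}\label{transport}
\vt\in\ck_a\ \Longrightarrow\ \vt\circ\tilde\Phi_{ts}^{-1}\in\ck_{a+Ch^\ka},\qquad\text{provided }a+Ch^\ka\le1 .
\end{equation}
We say that $\cp(h,a,b)$ holds if, for all grid points with $t-s=h$ and all $\vt\in\ck_{1-a}$,
\[
y_s\le\Theta(\tilde y_s)\quad\Longrightarrow\quad y_t\le\Theta_{ts}(\tilde y_t)+\delta bh .
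\]

\begin{lemma}\label{base}
$\cp(h_*,0,1)$ holds.
\end{lemma}

\begin{proof}
For $\delta$ small, $1/2\le\Theta'\le5/4$. Hence $\Theta''/\Theta'+\frac\delta4\Theta'\le-\frac\delta4$ on $[-R',R']$. Also $\Theta(-\frac\delta4)\geq\frac\delta4$. Put $\zeta:=S^{-\delta/4}_{ts}\tilde y_s$, so that $\tilde\Phi_{ts}(\zeta)=\tilde y_t+\delta h_*/4$. Lemma \ref{jensen} gives
\[
y_t\le\Phi_{ts}(\Theta(\zeta))+\delta h_*/4=\Theta_{ts}(\tilde y_t+\delta h_*/4)+\delta h_*/4,
\]
and $\Theta_{ts}'\le2$.
\end{proof}

The exponent $\ka':=\min\{\ka,\ga-(3-\theta)_+\sigma\}$ is positive, except when $\ga\geq1/2$ and $\theta=\theta_*$.

\begin{lemma}\label{double}
Assume $\ka'>0$. Then $\cp(h/2,a,b)$ implies $\cp(h,a',b')$, with
\[
a'=a+Ch^{\ka'}+bh,\qquad b'=(1+Ch^{\ka'})b+Ch^\omega,
\]
provided $a'\le1$.
\end{lemma}

\begin{proof}
Let $\vt\in\ck_{1-a'}$, let $y_s\le\Theta(\tilde y_s)$, and let $u$ be the midpoint of $[s,t]$. Then $y_u\le\hat\Theta(\tilde y_u)$, with $\hat\Theta:=\Theta_{us}+\delta bh/2$. By \eqref{phi},
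\[
g_{us}''=\delta^{-1}\big(\phi_{us}''(\Theta)\,\Theta'^2-\tilde\phi_{us}''\big)+\phi_{us}'(\Theta)\,\vt''=O(h^{\ka'})+O(h^{\ka'})\,\vt''.
\]
Together with \eqref{transport}, this shows that $(\hat\Theta-\id)/\delta\in\ck_{1-a}$. We can therefore apply the hypothesis on $[u,t]$, and we get
\[
y_t\le(\Theta_{us})_{tu}(\tilde y_t)+(1+Ch^\ka)\,\delta bh .
\]
At the point $z=\tilde\Phi_{tu}(\tilde\Phi_{us}(r))=\tilde\Phi_{ts}(r)+\tilde\Delta_{tus}(r)$, one has
\[
(\Theta_{us})_{tu}(z)=\Phi_{ts}(\Theta(r))+\Delta_{tus}(\Theta(r)),\qquad\Theta_{ts}(z)=\Phi_{ts}(\Theta(r))+(1+O(\delta))\,\tilde\Delta_{tus}(r).
\]
By \eqref{def1}, the difference is $O(\delta h^{1+\omega})$.
\end{proof}

In the remaining case, each doubling would use up a fixed amount of concavity. We therefore cross many scales at once, by means of Appendix A.

\begin{lemma}\label{multi}
Assume $\ga\geq1/2$ and $\theta=3-2\ga$. Let $\eta:=\min(\ka,1/4)$, $\la\in(0,1]$ and $K=2^n\le h^{-\eta}$, with $n\geq3$ and $h$ small. Then $\cp(h/K,a,b)$ implies $\cp(h,a',b')$, with
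\[
b'=(1+Ch^{1/4})\Big(b+C\,\frac{n\log n}\la\Big),\qquad a'=a+\la+Ch^\eta+C(b'h)^{1/2},
\]
provided $a'\le1$.
\end{lemma}

\begin{proof}
Let $h':=h/K\geq h^{1+\eta}$ and $t_k:=s+kh'$. We write $k$ for $t_k$ in subscripts. Given $\vt\in\ck_{1-a'}$ with $y_s\le\Theta(\tilde y_s)$, set
\[
p_j:=\Phi_{j0}\circ\Theta,\qquad\tilde p_j:=\tilde\Phi_{j0},\qquad g_{kj}:=\delta^{-1}\big(\phi_{kj}\circ p_j-\tilde\phi_{kj}\circ\tilde p_j\big).
\]
For $j=0$ this agrees with the earlier notation, and $p_j-\tilde p_j=\delta(\vt+g_{j0})$. We claim that, with $\beta:=\theta-1=2-2\ga$,
\begin{equation}\label{germ}
\norm{g_{kj}}_\beta\le C(t_k-t_j)^\ga,\qquad\norm{g_{ki}-g_{kj}-g_{ji}}_0\le C(t_k-t_i)\qquad(i\le j\le k).
\end{equation}
The first bound follows from \eqref{phi} and
\[
g_{kj}=\delta^{-1}(\phi_{kj}-\tilde\phi_{kj})\circ\tilde p_j+(\vt+g_{j0})\int_0^1\phi_{kj}'\big(\tilde p_j+v(p_j-\tilde p_j)\big)\,dv .
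\]
For the second, let $i<k$ and $q:=\Delta_{ji0}\circ\Theta$. Then $\Phi_{ji}\circ p_i=p_j+q$, and
\[
\phi_{ki}\circ p_i-\phi_{ji}\circ p_i-\phi_{kj}\circ p_j=q\int_0^1\phi_{kj}'(p_j+vq)\,dv-\Delta_{kji}\circ p_i .
\]
Subtract the same identity with tildes, in which $\tilde q=\tilde\Delta_{ji0}$. Lemma \ref{euler}, with $\omega=0$, gives $|q|+|\tilde q|\le Ch$, $|q-\tilde q|\le C\delta h$, $\norm{\phi_{kj}}_2\le Ch^{1/2}$ and $\norm{\phi_{kj}-\tilde\phi_{kj}}_1\le C\delta h^{1/2}$. So the difference is $O(\delta h^{3/2}+\delta(t_k-t_i))$. Since $h^{3/2}\le h'$, \eqref{germ} follows.

Proposition \ref{corrector} now provides $C^2$ functions $v_0=0,v_1,\dots,v_K$ such that, with $B=Cn\log n/\la$,
\[
v_k''\le\la,\qquad\norm{v_k-g_{k0}}_0\le Bh,\qquad v_{k+1}\geq v_k+g_{k+1,k}-h' .
\]
In particular $\norm{v_k}_0\le Ch^\ga+Bh$. As $v_k''\le1$ on $\R$, we also have $\norm{v_k'}_0\le2\norm{v_k}_0^{1/2}$. Put $\bar b:=b'-B$ and
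\[
\Theta^k:=\id+\delta\,(\vt+v_k+k\bar bh')\circ\tilde p_k^{-1}.
\]
By \eqref{transport} and the choice of $a'$, $(\Theta^k-\id)/\delta\in\ck_{1-a}$.

We show by induction that $y_{t_k}\le\Theta^k(\tilde y_{t_k})$. In view of $\cp(h',a,b)$, it suffices to prove that $(\Theta^k)_{k+1,k}+\delta bh'\le\Theta^{k+1}$. Take $z=\tilde\Phi_{k+1,k}(\tilde p_k(r))$. We have $\Theta^k\circ\tilde p_k=p_k+\delta e$, where $e=v_k-g_{k0}+k\bar bh'$ satisfies $|e|\le b'h$. Also $\norm{\phi_{k+1,k}}_1\,h\le Ch'^\ga h\le Ch^{1/4}h'$. Hence
\[
(\Theta^k)_{k+1,k}(z)\le z+\delta\big[(\vt+v_k+g_{k+1,k})(r)+k\bar bh'+Ch^{1/4}b'h'\big].
\]
On the other hand, $|z-\tilde p_{k+1}(r)|\le Ch^{1+\ka}\le Ch'$, so that
\[
\Theta^{k+1}(z)\geq z+\delta\big[(\vt+v_{k+1})(r)+(k+1)\bar bh'-Ch'\big].
\]
The required inequality thus holds if $\bar b\geq b+C+Ch^{1/4}b'$, and the choice of $b'$ ensures this. Finally, $\Theta^K\le\Theta_{ts}+\delta b'h$.
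\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
It is enough to obtain $\cp(|I|,a,b)$ with $a\le1$ and $b|I|\le1$. Indeed, $\vp\le\tilde\vp+\delta\vt_0(\tilde\vp)$, so we can apply this property to $\vt_0$ and use $\norm{\Theta_{ts}-\id}_0\le C\delta$.

Suppose that $\ka'>0$. Take $h_*=2^{-n}|I|$, with $n\geq0$ minimal such that $h_*\le\bar h$. Then $n\le C\ell$. Start from Lemma \ref{base} and apply Lemma \ref{double} $n$ times. All the values of $b$ are at most $b_*$, where $b_*=C$ if $\omega>0$ and $b_*=C\ell$ if $\omega=0$. All the values of $a$ are at most $C(|I|^{\ka'}+b_*|I|)$. This is at most $1$ if $c$ is small.

Suppose now that $\ka'=0$. Define $h^{(0)}:=|I|$ and $h^{(j+1)}:=2^{-n_j}h^{(j)}$, where $n_j:=\lfloor\eta\log_2(1/h^{(j)})\rfloor$. Stop at the first value that is at most $\bar h$, and take it as $h_*$. If $c$ is small, then $3\le n_j\le C\ell$ and the numbers $\log(1/h^{(j)})$ grow geometrically. Hence $\sum_j\sqrt{n_j}\le C\sqrt\ell$. Choose $\la_j:=c_1\sqrt{n_j/\ell}$, with $c_1$ so small that $\sum_j\la_j\le1/2$. Then
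\[
\sum_j\frac{n_j\log n_j}{\la_j}\le C\ell\log\ell .
\]
Start from Lemma \ref{base} and apply Lemma \ref{multi} from the finest scale to the coarsest. We get $b\le C\ell\log\ell$ and $a\le\frac12+C|I|^\eta+C(|I|\,\ell\log\ell)^{1/2}$. Again this is at most $1$ if $c$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
By \eqref{bound}, both paths stay in a ball of radius $R+C$ along $\pi$. We use Lemma \ref{local} with this radius. Let
\[
\delta_1:=16\La\big(\ep+|\pi|^\ka+\rho+\norm{(\psi-\tilde\psi)^+}\big),\qquad\delta_{k+1}:=C_2\delta_k .
\]
We may assume that $\bar h\le\tau(\delta)/2$ for $\delta\le\delta_0$. As long as $\delta_k\le\delta_0$, the lemma turns an upper bound $\delta_k$ on the difference of the two paths into the bound $\delta_{k+1}$. It does so over a stretch of $\pi$ of length at least $\tau(\delta_k)/2$, or up to the end of $\pi$.

If $\theta>\theta_*$, at most $2/c+1$ steps are needed, and the final difference is at most $C\delta_1$. If $\theta=\theta_*$, fix $\delta'\le\delta_0$. Since $\sum1/(k\log k)=\infty$, the sum of $\tau(\delta_k)$ over the indices with $\delta_k\le\delta'$ tends to infinity as $\delta_1\to0$. So the final difference is at most $C_2\delta'$ when $\delta_1$ is small enough. In both cases, the values of $\delta_1$ that are not small are covered by \eqref{bound}.
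\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Take $\tilde\xx=\xx$ and $\tilde\psi=\psi$. In the construction of Section \ref{sec:exi}, \eqref{change} gives $T^{-\ep_n}_{\pi_n}\psi\le y^k_t\le T^{\ep_n}_{\pi_n}\psi$ for $k\geq n$. By Proposition \ref{comp}, $y^n_t$ converges in the norm of $\cb$. We can therefore pass to the limit in \eqref{S} without (A$'$), and a solution exists.

By \eqref{sandwich} and Proposition \ref{comp}, every solution satisfies $\max_{t\in\pi}\norm{y_t-y^\pi_t}\le\varpi(C|\pi|^\ka)$. This gives uniqueness, convergence and the rate. If $\ga\le1/2$, then $\sigma=\ga$ and $\theta\geq N$, so $\ka=(N+1)\ga-1$.
\end{proof}

\section{Continuity of the solution}\label{sec:con}

\begin{proof}[Proof of Theorem \ref{thm:con}]
Let $\pi$ be a fine partition of $[0,t]$ and $\ep=2\La|\pi|^\ka$. By \eqref{sandwich} and Proposition \ref{comp},
\[
y_t-\tilde y_t\le T^\ep_\pi\psi-\tilde T^{-\ep}_\pi\tilde\psi\le\varpi\big(C|\pi|^\ka+\rho+\norm{(\psi-\tilde\psi)^+}\big).
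\]
Let $|\pi|\to0$.
\end{proof}

\section{Non-uniqueness below the threshold}\label{sec:non}

We now prove Theorem \ref{thm:non}. As in Davie's examples for systems \cite{Davie}, a perturbation is amplified over a sequence of time intervals accumulating at $0$. The spaces $\Lip^\theta$ are nested, so we may assume that $\theta>1$.

Fix $F\in C_c^\infty(-\frac12,\frac12)$ with $F(r)=r$ for $|r|\le\frac14$. A sum of functions $\pm\ep^\theta F((\cdot-c)/\ep)$, with $\ep\le1$ and disjoint intervals $(c-\ep/2,c+\ep/2)$, belongs to $\Lip^\theta$.

We use the following criterion. Let $y$ be bounded, with $\norm{y_s-S_s\psi}\to0$ as $s\downarrow0$. Suppose that on each $[s,1]$ with $s>0$, the path $x$ is Lipschitz and canonically lifted, and $y$ is a mild solution. Then $y$ is a solution on $[0,1]$. Indeed, Proposition \ref{classical} gives \eqref{S} for $s>0$, with $\La$ and $h_0$ depending only on $f$ and $\norm{\xx}_\ga$. For $\ep=2\La t^\ka$ we have $y_s\le S^\ep_{s0}\psi+o(1)$, so $y_t\le\Phi_{ts}(S^\ep_{t0}\psi+o(1))+\ep t$. Letting $s\downarrow0$ gives the upper bound in \eqref{S} at $s=0$. The lower bound is similar.

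\subsection{The case $\ga\le1/2$}
Since $S_t1=1$, it suffices to consider paths that are constant in space. Let $c_n:=2^{-n}$, $\ep_n:=c_n/(2N+2)$ and
\[
f_1:=1,\qquad f_2:=\sum_{n\geq1}\ep_n^\theta F\big((\cdot-c_n)/\ep_n\big).
\]
Let $K_n:=\lceil\ep_n^{-\theta}\rceil$ and $\eta_n:=\ep_n^{1-\theta}K_n^{-1}\log2\le\ep_n$. Denote by $\mathsf a$ and $\mathsf b$ the straight moves $(\ep_n,0)$ and $(0,\eta_n)$ in the plane. Define sequences of moves by $\mathsf w_1:=\mathsf b$ and $\mathsf w_{k+1}:=\mathsf w_k\,\mathsf a\,\mathsf w_k^{-1}\mathsf a^{-1}$.

The loop $\mathsf w_{N+1}$ is an $N$-fold commutator, so its iterated integrals of orders $1,\dots,N$ vanish. If it starts from $(c_n,0)$, its first move is vertical and takes place at $x^1=c_n$. All its other vertical moves take place at points $x^1=c_n+j\ep_n$ with $1\le j\le N$.

Stage $n$ consists of $K_n$ such loops, followed by one straight move from $(c_n,0)$ to $(c_{n-1},0)$. Each move of this stage takes time $c\,\ep_n^{1/\ga}$. As $\theta<1/\ga$, the total duration is finite, and we choose $c$ so that it equals $1$. We run the stages in the order $\dots,3,2,1$, and set $x_0=0$.

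Within stage $n$, the speed is $O(\ep_n^{1-1/\ga})$, and the iterated integrals over any interval are those of a bounded number of moves. So the lift is $\ga$-H\"older there, uniformly in $n$. Over any run of complete stages ending with stage $n$, the iterated integrals are those of a segment of length $O(\ep_n)$, and the duration is at least $c\,\ep_n^{1/\ga}$. By Chen's relation, the lift extends to a weakly geometric $\ga$-H\"older rough path on $[0,1]$.

For $t>0$, the path $x^1+D$ solves the equation when $dD=f_2(x^1+D)\,dx^2$. One solution is $D=0$. For another, start stage $n$ with $D=\ep_n/8$. As long as $0\le D\le\ep_n/4$, only the first move of each loop affects $D$, and it multiplies $D$ by $\exp(\ep_n^{\theta-1}\eta_n)=2^{1/K_n}$. So stage $n$ ends with $D=\ep_n/4=\ep_{n-1}/8$, and these pieces fit together. Both paths tend to $0$ as $t\downarrow0$, so both are solutions with $\psi=0$.

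\subsection{The case $\ga>1/2$}
Consider a two-sided Brownian motion on its canonical space. Let $\cf_r$ be generated by the increments before time $r$, and let $(\mathsf T_r)$ be the shifts of the increments. Then $S_t\vp:=\E[\vp\circ\mathsf T_t\,|\,\cf_0]$ is a measure-preserving Markov semigroup on $L^\infty(\cf_0)$. In terms of $Y_r:=y_{1-r}\circ\mathsf T_r$ and $\hat x_r:=-x_{1-r}$, the mild equation away from $t=0$ reads
\begin{equation}\label{bsde}
Y_r=\E\Big[Y_{r'}+\int_r^{r'}f(Y_v)\,d\hat x_v\,\Big|\,\cf_r\Big],\qquad r<r'<1 .
\end{equation}
Fix a large integer $q$. Set $c_n:=4\cdot8^{-n}$, $J_n:=2^{qn}$, $\ep_n:=8^{-n}/J_n$, $K_n:=J_n^2/2$ and
\[
f:=\sum_{n\geq1}\ep_n^\theta\sum_{|j|<J_n}(-1)^jF\big((\cdot-c_n)/\ep_n-j\big).
\]
Stage $n$ is the interval $[r_n,r_{n+1}]$, where $r_n:=1-2^{-n}$. Cut it into $2K_n$ equal cells, called alternately noise cells and mixing cells, beginning with a noise cell.

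We define a bounded martingale $M$, equal to $c_1$ on $[0,r_1]$ and constant on noise cells. Over each mixing cell it makes one symmetric step, according to the sign of the Brownian increment. Inside the cell it is defined by conditional expectation. If $M$ has not been killed, it starts stage $n$ at $c_n$ and makes $K_n-1$ steps of size $\ep_n$. It is killed if it reaches $c_n\pm8^{-n}$. In the last mixing cell, it moves from its position $z$ either to $c_{n+1}$ or to $2z-c_{n+1}$, and in the second case it is killed. Once killed, $M$ stays constant.

The function $f$ vanishes at every point where $M$ can be killed, and at every position of $M$ during a noise cell. Let $A_n$ be the event that $M$ survives stage $n$, and let $A_0$ be the whole space. By Kolmogorov's inequality, $\mathbb P(A_n|\cf_{r_n})=p_n1_{A_{n-1}}$ for a number $p_n\in[\frac14,\frac12]$. Put
\[
d_n:=\ep_n/16,\qquad\eta_n:=\ep_n^{1-\theta}K_n^{-1}\log\frac{d_n}{p_nd_{n+1}}>0 .
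\]
Let $\hat x$ move linearly by $(-1)^k\eta_n$ over the $k$-th noise cell of stage $n$, for $0\le k<K_n$, and let it be constant elsewhere. As $K_n$ is even, $\hat x$ returns to its initial value after each stage. Moreover,
\[
\eta_n\,(2^{n}K_n)^\ga\le C_q\,2^{\,n[\ga+3(\theta-1)-q(3-2\ga-\theta)]}.
\]
This is bounded in $n$ when $q$ is large, because $\theta<3-2\ga$. Hence $\hat x$ is $\ga$-H\"older on $[0,1]$.

Define $D:=d_1$ on $[0,r_1]$ and, on stage $n$,
\[
D_r:=d_{n+1}\exp\Big(\ep_n^{\theta-1}\int_r^{r_{n+1}}|d\hat x|\Big)\,\mathbb P(A_n|\cf_r).
\]
The two definitions available at $r_n$ agree, both giving $d_n1_{A_{n-1}}$. On stage $n$ we have $0\le D\le d_n/p_n\le\ep_n/4$. During the $k$-th noise cell, either $M$ has been killed and $D=0$, or $M=c_n+j\ep_n$ with $|j|<J_n$ and $j\equiv k\pmod2$. In both cases
\[
f(M)=0,\qquad f(M+D)\,d\hat x=\ep_n^{\theta-1}D\,|d\hat x| .
\]
Therefore $M$ and $M+D$ both satisfy \eqref{bsde}. Define $\psi$ by $\psi\circ\mathsf T_1=\lim_{r\uparrow1}M_r$. Then $M$ corresponds to $y_t=S_t\psi$, and $\norm{D_r}\to0$ as $r\uparrow1$. The criterion gives two solutions, whose values at $t=1$ are $c_1$ and $c_1+d_1$. This completes the proof of Theorem \ref{thm:non}.\qed

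\section{Appendix A: a martingale inequality}

Let $\ga\in[1/2,1)$, $\beta:=2-2\ga$, $h\in(0,1]$ and $K=2^n$ with $n\geq3$. Let $t_k:=kh/K$, and let $(g_{kj})_{0\le j\le k\le K}$ be functions satisfying \eqref{germ}. Constants depend only on $\ga$ and on the constant in \eqref{germ}.

\begin{lemma}\label{mart}
Let $M_0,\dots,M_{K-1}$ be a martingale taking finitely many values, with mean $r$, and let $V:=\E(M_{K-1}-r)^2$. Then
\[
\E\sum_{k<K}g_{k+1,k}(M_k)\le g_{K0}(r)+Cnh+C\sqrt{n\log n}\;h^\ga V^{1-\ga}.
\]
\end{lemma}

Estimating each dyadic scale separately gives $n$ in place of $\sqrt{n\log n}$, which is not enough for the Osgood argument. The gain comes from an entropy bound, in the manner of the classical square function estimates. Large densities are controlled by a one-dimensional form of Krylov's estimate \cite{Kry}, which we prove directly.

\begin{proof}
\emph{Step 1: reduction.} Write $g_I:=g_{kj}$ for $I=[j/K,k/K]$. For each dyadic interval $I\subset[0,1]$ of length at least $2/K$, with left and right halves $I^-$ and $I^+$, let $\mathsf h_I$ be the hat function supported in $I$ with derivative $(1_{I^-}-1_{I^+})/|I|$. Put
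\[
U(t,z):=\sum_I\mathsf h_I(t)\,(g_{I^-}-g_{I^+})(z).
\]
By \eqref{germ},
\[
\frac{g_{I^\pm}}{|I^\pm|}=\frac{g_I}{|I|}\mp\frac{g_{I^-}-g_{I^+}}{|I|}+O(h).
\]
Hence $Kg_{k+1,k}=g_{K0}+\partial_tU+O(nh)$ for $t\in(k/K,(k+1)/K)$. Moreover, $\E g_{K0}(M_k)\le g_{K0}(r)+Ch^\ga V^{1-\ga}$. Let $\mu$ be the probability measure $dt\,\mathbb P(M_{\lfloor Kt\rfloor}\in dz)$ on $[0,1)\times\R$. It remains to bound $\langle\partial_tU,\mu\rangle$.

The function $U$ vanishes for $t\notin(0,1)$. Summing over the dyadic levels, and using $\ga<1$, gives
\begin{equation}\label{rect}
|U(t,z)-U(t',z)-U(t,z')+U(t',z')|\le Ch^\ga|t-t'|^\ga|z-z'|^\beta .
\end{equation}
If $V=0$ the pairing vanishes. Otherwise, by translation and scaling, we may assume that $r=0$, that $V=1$, and that \eqref{rect} holds with $h=1$. We must then prove that $|\langle\partial_tU,\mu\rangle|\le C\sqrt{n\log n}$.

Let $W(t,z):=\E|M_{\lfloor Kt\rfloor}-z|$, with the conventions $M_k=0$ for $k<0$ and $M_k=M_{K-1}$ for $k\geq K$. By Jensen's inequality, $\nu:=\partial_tW$ is a nonnegative measure. It has compact support and mass $V=1$. The signed measure $\zeta:=\frac12\partial_z^2\nu$ records the jumps in time of the law of $M_{\lfloor Kt\rfloor}$, so its total variation is at most $2K$. Also $\zeta=\partial_t\mu-\zeta_0$, where $\zeta_0$ has total variation $2$ and is carried by $t\in\{0,1\}$. Thus $\langle\partial_tU,\mu\rangle=-\langle U,\zeta\rangle$.

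\emph{Step 2: decomposition into scales.} Let $P^z_j$ and $P^t_l$ be the Gaussian convolutions of variance $2^{-j}$ in $z$ and $4^{-l}$ in $t$, and let $P_{jl}:=P_j^zP_l^t$. The two representations of $\zeta$ and the bound on its total variation give
\begin{equation}\label{trivial}
\xi_{jl}:=2^{-l}\norm{P_{jl}\zeta}_{L^1}\le C\min(1,q^{-1},2^{n-l}),\qquad q:=2^{l-j}.
\end{equation}
Expand $U$ with the identities $\mathrm{Id}=P^z_0+\sum_{j\geq1}(P^z_j-P^z_{j-1})$ and $\mathrm{Id}=P^t_0+\sum_{l\geq1}(P^t_l-P^t_{l-1})$. Each difference factors as $P(\mathrm{Id}-Q)$, where $P$ is the finer convolution and $Q$ is a Gaussian convolution of comparable variance.

By \eqref{rect}, the term with indices $j,l\geq1$ contributes at most $C2^{-j(1-\ga)-l\ga}\norm{P_{jl}\zeta}_{L^1}$ to $\langle U,\zeta\rangle$. The term $P_0^zU$ contributes $\frac12\langle\partial_z^2P_0^zU,\nu\rangle=O(1)$. The terms with $l=0$ and $j\geq1$ contribute $O(\sum_j2^{-j(1-\ga)})$. Hence
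\[
|\langle U,\zeta\rangle|\le C+C\sum_{j,l\geq1}q^{1-\ga}\xi_{jl}.
\]
Let $\alpha:=1/(1-\ga)$. By \eqref{trivial}, the terms with $l>n$ add up to at most $C\sum_{l>n}2^{(n-l)\ga}\le C$. Those with $l\le n$ and $q\notin[n^{-\alpha},n^\alpha]$ add up to at most $Cn(n^{-\alpha(1-\ga)}+n^{-\alpha\ga})\le C$. It therefore suffices to prove, for each fixed dyadic $q\in[n^{-\alpha},n^\alpha]$, that
\begin{equation}\label{goal}
\sum_{l}\xi_{jl}\le C\min(1,q^{-1})\sqrt{n\log n},
\end{equation}
where $j=l-\log_2q$ and the sum is over the $l\le n$ with $j,l\geq1$.

\emph{Step 3: entropy.} Write $P_l:=P_{jl}$ along this diagonal. Factor $P_l=R_lP_{l+1}$ and $P_{l-1}=Q_lP_{l+1}$, and identify the Gaussian convolutions $R_l,Q_l$ with their kernels. The variances of $Q_l$ are $5$ and $3$ times those of $R_l$. So the kernels $k_l:=2^{-l}\partial_tR_l$ and $k_l':=2^{-j-1}\partial_z^2R_l$, which have mean zero, are bounded in absolute value by $CQ_l$. We have
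\begin{equation}\label{both}
2^{-l}P_l\zeta=k_l*P_{l+1}\mu-2^{-l}P_l\zeta_0=q^{-1}\,k_l'*P_{l+1}\nu .
\end{equation}
Let $\Gamma:=n^{2\alpha+1}$, and let $\Omega_l$ be the set of points of $[-\sqrt\Gamma,\sqrt\Gamma]^2$ where both $P_{l-1}\mu\le\Gamma$ and $P_{l-1}\nu\le\Gamma$.

Define $\Psi$ on $[0,\infty)$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(u)=(u+1/\Gamma)^{-1}1_{u\le\Gamma}$. Then $0\le\Psi(u)\le u\log(1+\Gamma^2)$. For $\varsigma\in\{\mu,\nu\}$, the functions $e_l:=Q_l\Psi(P_{l+1}\varsigma)-\Psi(P_{l-1}\varsigma)$ are nonnegative. Their integrals telescope, so $\sum_l\int e_l\le2\log(1+\Gamma^2)$.

Fix a point of $\Omega_l$, and let $\bar u\le\Gamma$ be the value of $P_{l-1}\varsigma$ there. For every $u\geq0$,
\[
\Psi(u)-\Psi(\bar u)-\Psi'(\bar u)(u-\bar u)\geq\frac{((\bar u-u)^+)^2}{2(\bar u+1/\Gamma)} .
\]
So at this point, for $k\in\{k_l,k_l'\}$,
\[
|k*P_{l+1}\varsigma|\le CQ_l|P_{l+1}\varsigma-\bar u|=2CQ_l(\bar u-P_{l+1}\varsigma)^+\le C\big[(\bar u+1/\Gamma)\,e_l\big]^{1/2}.
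\]
Since $\int_{\Omega_l}(P_{l-1}\varsigma+1/\Gamma)\le5$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{good}
\sum_l\int_{\Omega_l}|k*P_{l+1}\varsigma|\le C\sqrt{n\log\Gamma}.
\end{equation}

\emph{Step 4: the complement of $\Omega_l$.} The function $w:=P_{l-1}W$ satisfies $\partial_tw=P_{l-1}\nu$, $\partial_z^2w\geq2P_{l-1}\mu$ and $|\partial_zw|\le1$. Integrating by parts in $z$, we get
\[
2\iint P_{l-1}\mu\cdot P_{l-1}\nu\le-\frac12\int\Big[(\partial_zw)^2\Big]_{t=-\infty}^{t=+\infty}dz\le\int|\partial_zW(1,z)-\partial_zW(-1,z)|\,dz=2\,\E|M_{K-1}|\le2 .
\]
Hence $P_{l-1}\mu$ has mass at most $1/\Gamma$ on $\{P_{l-1}\nu>\Gamma\}$, and $P_{l-1}\nu$ has mass at most $1/\Gamma$ on $\{P_{l-1}\mu>\Gamma\}$. By Chebyshev's inequality, $P_{l-1}\mu$ has mass $O(1/\Gamma)$ outside the square.

The two convolutions in \eqref{both} are bounded by $CP_{l-1}\mu$ and $CP_{l-1}\nu$ respectively. It follows that
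\[
\int_{\Omega_l^c}2^{-l}|P_l\zeta|\le C2^{-l}+C(1+q^{-1})/\Gamma .
\]
Our indices satisfy $2^l>\max(1,q)$, so $\sum_l2^{-l}\le C\min(1,q^{-1})$. Also $n(1+q^{-1})/\Gamma\le2n^{-\alpha}\le2\min(1,q^{-1})$. On $\Omega_l$ we apply \eqref{good} to the first expression in \eqref{both} if $q\le1$, and to the second if $q>1$. This proves \eqref{goal}.
\end{proof}

\begin{proposition}\label{corrector}
For each $\la\in(0,1]$ there are $C^2$ functions $v_0=0,v_1,\dots,v_K$ on $\R$ such that
\[
v_k''\le\la,\qquad\norm{v_k-g_{k0}}_0\le Ch\,\frac{n\log n}\la,\qquad v_{k+1}\geq v_k+g_{k+1,k}-h/K .
\]
\end{proposition}

\begin{proof}
Set $v_0:=0$ and
\[
v_{k+1}(r):=\sup_Z\ \E\Big[(v_k+g_{k+1,k})(Z)-\frac\la2(Z-r)^2\Big],
\]
where $Z$ ranges over the random variables with mean $r$ and finitely many values. Then $v_{k+1}\geq v_k+g_{k+1,k}$, and $v_{k+1}(r)-\la r^2/2$ is concave, being a concave envelope. Martingale increments are orthogonal, so iterating gives
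\[
v_k(r)=\sup\ \E\Big[\sum_{j<k}g_{j+1,j}(Z_j)-\frac\la2(Z_0-r)^2\Big],
\]
the supremum being over martingales $r,Z_{k-1},\dots,Z_0$ with finitely many values.

The bounds \eqref{germ} are preserved when the indices are stopped at $k$ and then reversed. Lemma \ref{mart} and Young's inequality therefore give
\[
v_k-g_{k0}\le Cnh+\sup_{V\geq0}\Big(C\sqrt{n\log n}\,h^\ga V^{1-\ga}-\frac\la2V\Big)\le Ch\,\frac{n\log n}\la ,
\]
where we used $\ga\geq1/2$. The same lemma, applied to $-g$ and a constant martingale, gives $v_k\geq\sum_{j<k}g_{j+1,j}\geq g_{k0}-Cnh$. The $v_k$ are bounded and semiconcave, hence Lipschitz. We finish by mollifying them with a nonnegative kernel at a sufficiently small scale.
\end{proof}

\section{Appendix B: identification of solutions}

\begin{proof}[Proof of Proposition \ref{classical}]
Fix $\ep,\eta>0$, and choose smooth functions $\bar f_i$ with bounded derivatives and $\norm{f_i-\bar f_i}_0\le\eta$. Put $H_u:=\id+h\,\dot x^i_u\bar f_i$. Since $\norm{y_u-S_{us}y_s}\le Ch$,
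\[
y_t=\frac1h\int_s^tS_{tu}H_u(S_{us}y_s)\,du+O(\eta h+h^2).
\]
For $h$ small, $H_u'>0$, $H_u''/H_u'\le\ep$ and $H_u(\ep)\geq0$. By Lemma \ref{jensen}, the integrand is then at most $H_u(S^\ep_{ts}y_s)$. Moreover, $\frac1h\int_s^tH_u\,du=\ce_{ts}+O(\eta h+h^2)$. Taking $\eta$ and then $h$ small gives the upper bound of Definition \ref{def}. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deya}]
For $h\le h_0$, let $r_{ts}:=\norm{(y_t-T^{\La h^\ka}_{ts}y_s)^+}_{L^p}$. Let $u$ be the midpoint of $[s,t]$ and $\ep:=\La(h/2)^\ka$. On bounded subsets of $\cb$, the map $T^\ep_{tu}$ is order-preserving and $(1+Ch^\ka)$-Lipschitz in $L^p$. Together with \eqref{two}, this gives $r_{ts}\le r_{tu}+(1+Ch^\ka)r_{us}$.

On the other hand, $r_{ts}\le\norm{y_t-\Phi_{ts}(S_{ts}y_s)}_{L^p}\le Ch^{\mu'}$, with $\mu':=\min(\mu,1+\ka)>1$. After $n$ bisections we get $r_{ts}\le C2^{-n(\mu'-1)}$, so $r_{ts}=0$. The lower bound in \eqref{S} follows in the same way.

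Now let $y$ be the solution of \cite[Section 2.5]{Deya}, and use the notation of that paper. The path $y$ is bounded in $\cb_{\ga',p}\subset L^\infty$, and for some $\mu_0>1$,
\[
y_t-S_{ts}y_s-X^{x,i}_{ts}f_i(y_s)-X^{xx,ij}_{ts}F_{ij}(y_s)=O(h^{\mu_0})\quad\text{in }L^p .
\]
By Assumption (A1) of \cite{Deya}, $f_i(y_s)$ is bounded in $\cb_{\ga',p}$ and $F_{ij}(y_s)$ is bounded in $\cb_{1/2,p}$. The formulas of \cite[Section 2.3]{Deya} then show that replacing $X^x$ and $X^{xx}$ with the scalar increments of the rough path costs $O(h^{\ga+\ga'}+h^{2\ga+1/2})$ in $L^p$. Replacing $y_s$ with $S_{ts}y_s$ inside $f_i$ and $F_{ij}$ costs $O(h^{\ga+\ga'})$. Both exponents exceed $1$, so the first part applies.
\end{proof}

\end{document}
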